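\documentclass[a4paper,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\as}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Carleman completeness and the self-adjointness of all discrete (magnetic) Schrödinger operators}
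\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the weighted graphs on which every magnetic Schrödinger operator has a self-adjoint restriction, and those on which it has exactly one. No semi-boundedness is assumed. The two classes coincide. They consist of the graphs that are complete in a first order metric or, equivalently, carry no flow to infinity with square summable amplitude. This is a converse to Carleman's criterion on general graphs. On graphs of bounded degree and on trees, real potentials alone detect incompleteness. For matrix potentials without magnetic field, the exact condition is that infinity be infinitely far away in Connes' distance.
\end{abstract}

\section{Introduction}

A discrete magnetic Schrödinger operator
$$\cM f(x)=\frac1{\mu(x)}\sum_{y\in X}b(x,y)\big(f(x)-e^{i\theta(x,y)}f(y)\big)+V(x)f(x)$$
is built from two kinds of data. The weights $b$ and $\mu$ describe the geometry of the countable set $X$. The magnetic field $\theta$ and the potential $V$ describe the forces on a particle that moves in it. For vector-valued functions they are replaced by a unitary connection and a matrix potential.

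Schmidt \cite{Sch} singles out two basic questions about $\cM$: whether it has a self-adjoint restriction, and whether there is only one. He studies them for operators that are bounded from below. For these, completeness in an intrinsic metric gives uniqueness \cite{HKMW,GKS,KMN,Sch}. Semi-boundedness excludes natural examples, among them many adjacency operators. Without it a self-adjoint restriction need not exist, and the available results on general graphs are sufficient conditions \cite{GS,Gol,Mil}. Exact criteria are known for special geometries, such as the Laplacian on star-like graphs \cite{IKMW}.

The oldest result of this type is Carleman's \cite{Car}: a Jacobi matrix with off-diagonal entries $a_n>0$ is essentially self-adjoint if $\sum 1/a_n=\infty$. The diagonal plays no role, so the geometry alone decides. This paper determines exactly when that happens.
\begin{enumerate}
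\item On which weighted graphs does every magnetic Schrödinger operator have at least one self-adjoint restriction?
\item On which weighted graphs does every such operator have exactly one?
\end{enumerate}
Throughout we assume that $\cM$ maps finitely supported functions into $\ell^2$. This holds on every locally finite graph.

The two questions have the same answer. We call a graph \emph{Carleman complete} if there are a pseudo metric $\rho$ with finite balls and a function $h>0$ such that
$$\sum_{y\in X}b(x,y)\rho(x,y)h(y)\le\mu(x)h(x),\qquad x\in X.$$
In Section~\ref{sec:complete} we show that this fails precisely when a unit flow to infinity fits under the capacities $b(x,y)u(x)u(y)$ for some $u\in\ell^2(X,\mu)$. Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:main}, is a dichotomy. On a Carleman complete graph all magnetic Schrödinger operators on all bundles are essentially self-adjoint. Every other graph carries a scalar operator that is not essentially self-adjoint, and an operator on a bundle of rank four that has no self-adjoint restriction at all.

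In Section~\ref{sec:field} the magnetic field is prescribed. A flow must then be realized as the current of a wave function, which is a nonlinear problem. We solve it for graphs of bounded degree and arbitrary weights, see Theorem~\ref{thm:degree}. There, for any fixed $\theta$, essential self-adjointness for all real $V$ is equivalent to
$$\sum_{k=0}^\infty\frac{\sqrt{\mu(x_k)\mu(x_{k+1})}}{b(x_k,x_{k+1})}=\infty\qquad\text{for every ray }(x_k).$$
For trees the criterion is an explicit recursion. It leads to a sharp integral test for Galton--Watson trees, Theorem~\ref{thm:GW}, where the earlier result \cite{GS} requires a finite mean. On general graphs without magnetic field, Theorem~\ref{thm:connes} characterizes essential self-adjointness for all matrix potentials by Connes' distance. Example~\ref{ex:hilbert} shows that this condition is strictly weaker than Carleman completeness.

The implications from completeness to self-adjointness are versions of a classical commutator argument. Our contribution is the converse implications. They concern all potentials at once and do not decide the self-adjointness of an individual operator on an incomplete graph. Section~\ref{sec:open} lists what remains open, and Appendix~\ref{app} states the standard tools that we use.

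\section{Discrete (magnetic) Schrödinger operators -- the setup and two lemmas}

\subsection{Graphs, operators and standing assumptions}

We use the setting of \cite{Sch}. The set $X$ is countable and $\mu:X\to(0,\infty)$. The function $b:X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal and has summable rows. Vertices $x,y$ are \emph{neighbors} if $b(x,y)>0$. A \emph{ray} is a sequence $(x_k)_{k\ge0}$ of distinct vertices in which consecutive ones are neighbors. We write $C_c(X)$ for the real functions of finite support. Inner products are linear in the second argument.

A \emph{bundle} $E=(E_x)_{x\in X}$ is a family of isomorphic nonzero complex Hilbert spaces. A \emph{connection} $\Phi$ consists of unitaries $\Phi_{x,y}:E_y\to E_x$ with $\Phi_{y,x}=\Phi_{x,y}^{-1}$. An \emph{endomorphism} $W$ consists of bounded self-adjoint operators $W_x$ on $E_x$; no bound uniform in $x$ is required. These data define
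$$\cM_{\mu,\Phi,W}f(x)=\frac1{\mu(x)}\sum_{y\in X}b(x,y)\big(f(x)-\Phi_{x,y}f(y)\big)+W_xf(x).$$
For $E_x=\IC$ we obtain the scalar operators $\cM_{\mu,\theta,V}$, with $\theta$ antisymmetric and $V$ real. We write $\cH_{\mu,V}=\cM_{\mu,0,V}$. We set
$$a(x,y):=\frac{b(x,y)}{\sqrt{\mu(x)\mu(y)}}$$
and always assume the finiteness condition
\begin{equation}\tag{FC}
\sum_{y\in X}a(x,y)^2<\infty\qquad\text{for all }x\in X.
\end{equation}
It says that $\cM=\cM_{\mu,\Phi,W}$ maps finitely supported sections into $\ell^2(X,\mu;E)$. The resulting minimal operator is symmetric, and its adjoint is $\cM$ on $\{f\in\ell^2\mid\cM f\in\ell^2\}$, see \cite[Section~3.3]{Sch}. So the self-adjoint restrictions of $\cM$ are the self-adjoint extensions of the minimal operator. There is at least one if and only if the deficiency indices agree. There is exactly one if and only if both vanish, and we then call $\cM$ \emph{essentially self-adjoint}.

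\subsection{Matrices and currents}

From now on, $\ell^2(X)$ and $\ell^2(X;E)$ refer to the counting measure. In this subsection and the next the spaces $E_x$ may have different dimensions, including zero.

A \emph{Hermitian matrix} $T$ on $E$ is a family of bounded operators $t(x,y):E_y\to E_x$ with $t(y,x)=t(x,y)^*$ and $\sum_y\|t(x,y)\|^2<\infty$ for each $x$. It acts on $g\in\ell^2(X;E)$ by $Tg(x)=\sum_yt(x,y)g(y)$. On $D(T):=\{g\in\ell^2\mid Tg\in\ell^2\}$ it is the adjoint of its restriction to finitely supported sections. The deficiency indices of that restriction are
$$n_\pm(T)=\dim\{g\in\ell^2(X;E)\mid Tg=\pm ig\}.$$
The unitary map $f\mapsto\sqrt\mu f$ turns $\cM_{\mu,\Phi,W}$ into a Hermitian matrix with
\begin{equation}\label{eq:matrix}
t(x,y)=-a(x,y)\Phi_{x,y}\qquad\text{for }x\ne y.
\end{equation}
As $W$ varies, every self-adjoint diagonal occurs.

For $g\in D(T)$ let $\beta_T(g):=\im\as{g,Tg}$. By von Neumann's formula \cite[Section~X.1]{RS}, $g=g_0+g_++g_-$, where $g_0$ lies in the domain of the closure of the minimal operator and $Tg_\pm=\pm ig_\pm$. This gives $\beta_T(g)=\|g_+\|^2-\|g_-\|^2$. Hence
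\begin{equation}\label{eq:sign}
n_\pm(T)>0\quad\Longleftrightarrow\quad\pm\beta_T(g)>0\text{ for some }g\in D(T).
\end{equation}

For an antisymmetric $j:X\times X\to\R$ with summable rows we put $\Div j(x):=\sum_yj(x,y)$. Then
\begin{equation}\label{eq:parts}
\sum_{x}\chi(x)\Div j(x)=\frac12\sum_{x,y}\big(\chi(x)-\chi(y)\big)j(x,y),\qquad\chi\in C_c(X).
\end{equation}
The \emph{current} of $g\in\ell^2(X;E)$ is $j_g(x,y):=\im\as{g(x),t(x,y)g(y)}$. It is antisymmetric, does not depend on the diagonal of $T$, and satisfies $\Div j_g(x)=\im\as{g(x),Tg(x)}$.

\subsection{Choosing the diagonal}

The first lemma turns a conserved current into a potential.

\begin{lemma}[Potential from a current]\label{lem:potential}
Let $g\in\ell^2(X;E)$ vanish nowhere and satisfy $\Div j_g=\delta_o$ for some $o\in X$. Then $n_+(T+W)>0$ for some endomorphism $W$.
\end{lemma}

\begin{proof}
Let $x\ne o$, $\xi=g(x)$ and $\eta=-Tg(x)$. By assumption $\as{\xi,\eta}$ is real. Therefore
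$$W_x:=\frac{\as{\xi,\cdot}\eta+\as{\eta,\cdot}\xi}{|\xi|^2}-\frac{\as{\xi,\eta}\as{\xi,\cdot}\xi}{|\xi|^4}$$
is self-adjoint and maps $\xi$ to $\eta$. Put $W_o=0$. Then $(T+W)g$ is supported in $\{o\}$ and $\beta_{T+W}(g)=\Div j_g(o)=1$. Now apply \eqref{eq:sign}.
\end{proof}

The second lemma shows that a large finite potential can take the place of an infinite one.

\begin{lemma}[Compression]\label{lem:compression}
Let $p=(p_x)$ be a family of orthogonal projections in the fibres and $q=1-p$. Let $T'$ be the Hermitian matrix on $(p_xE_x)_{x\in X}$ with entries $p_xt(x,y)p_y$. There is $N:X\to[1,\infty)$ such that, for $\widehat T:=T+N^2q$, the functions $\beta_{\widehat T}$ and $\beta_{T'}$ have the same range. In particular, $n_\pm(\widehat T)>0$ if and only if $n_\pm(T')>0$.
\end{lemma}

\begin{proof}
Choose $N$ with $\sum_xN(x)^{-2}\sum_y\|t(x,y)\|^2\le1/4$. The matrix $R:=N^{-1}qT$ is then a bounded operator of norm at most $1/2$, with adjoint matrix $R^*=TqN^{-1}$. The operator $S:=RN^{-1}q=N^{-1}qTqN^{-1}$ is self-adjoint and has norm at most $1/2$.

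For $g\in\ell^2(X;E)$ put $g'=pg$ and $v=Nqg$. Pointwise we have $q\widehat Tg=N(Rg+v)$. If $v\in\ell^2$, then $Tqg=R^*v$ and $Rqg=Sv$, so that
\begin{equation}\label{eq:blocks}
p\widehat Tg=T'g'+pR^*v,\qquad q\widehat Tg=N(Rg'+Sv+v).
\end{equation}
Let $g\in D(\widehat T)$. Then $v=N^{-1}q\widehat Tg-Rg\in\ell^2$. By \eqref{eq:blocks} we get $g'\in D(T')$ and
$$\as{g,\widehat Tg}=\as{g',T'g'}+2\operatorname{Re}\as{Rg',v}+\as{v,Sv}+\|v\|^2.$$
Thus $\beta_{\widehat T}(g)=\beta_{T'}(g')$. Conversely, given $g'\in D(T')$, let $v=-(1+S)^{-1}Rg'$. Then $v=qv$, and \eqref{eq:blocks} shows that $g=g'+N^{-1}v$ belongs to $D(\widehat T)$. So $g\mapsto pg$ maps $D(\widehat T)$ onto $D(T')$.
\end{proof}

\section{Carleman completeness and flows to infinity}\label{sec:complete}

In this section we introduce the geometric condition and identify the only obstruction to it.

\begin{definition}[Carleman completeness]
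The triple $(X,b,\mu)$ is \emph{Carleman complete} if there are a pseudo metric $\rho$ on $X$ with finite balls and a function $h:X\to(0,\infty)$ such that
$$\sum_{y\in X}b(x,y)\rho(x,y)h(y)\le\mu(x)h(x)\qquad\text{for all }x\in X.$$
\end{definition}

\begin{definition}[Escape flow]
An \emph{escape flow} from $o\in X$ is an antisymmetric function $j:X\times X\to\R$ such that, for some nonnegative $u\in\ell^2(X)$,
$$|j(x,y)|\le a(x,y)u(x)u(y)\quad\text{for all }x,y\in X\qquad\text{and}\qquad\Div j=\delta_o.$$
We call $u$ an \emph{amplitude} of $j$. The flow is \emph{locally finite} if $j(x,\cdot)$ has finite support for every $x$.
\end{definition}

The rows of $j$ are summable by (FC). An amplitude can be enlarged, so it may be taken strictly positive. Replacing $u$ by $u/\sqrt\mu$ gives the formulation in the introduction.

For $\chi\in C_c(X)$ let $\Lip(\chi)$ be the norm on $\ell^2(X)$ of the matrix $a(x,y)|\chi(x)-\chi(y)|$. If $j$ is antisymmetric and $|j(x,y)|\le a(x,y)u(x)u(y)$, then \eqref{eq:parts} gives
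\begin{equation}\label{eq:key}
\Big|\sum_x\chi(x)\Div j(x)\Big|\le\tfrac12\Lip(\chi)\|u\|^2.
\end{equation}

\begin{theorem}[Completeness versus escape]\label{thm:duality}
These four conditions are equivalent.
\begin{enumerate}[(i)]
\item $(X,b,\mu)$ is Carleman complete.
\item There are $\chi_n\in C_c(X)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise and $\Lip(\chi_n)\to0$.
\item There is no escape flow.
\item There is no locally finite escape flow.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): By the Schur test with the function $\sqrt\mu h$, the matrix $a(x,y)\rho(x,y)$ has norm at most $1$. Fix $o$ and take $\chi_n=(1-\rho(o,\cdot)/n)_+$. Then $\Lip(\chi_n)\le1/n$.

(ii) $\Rightarrow$ (iii): An escape flow from $o$ would give $\chi_n(o)\le\frac12\Lip(\chi_n)\|u\|^2\to0$ by \eqref{eq:key}.

(iii) $\Rightarrow$ (iv): This is immediate.

(iv) $\Rightarrow$ (i): Enumerate $X=\{x_1,x_2,\dots\}$. By (FC) there are finite sets $F_m$ with $\sum_{y\notin F_m}a(x_m,y)^2\le2^{-m}$. Let $a_0$ agree with $a$ on the pairs $\{x_m,x_n\}$ with $m<n$ and $x_n\in F_m$, and let it vanish elsewhere. Then $a_0$ is symmetric, its rows have finite support, and $a_1:=a-a_0$ is a Hilbert--Schmidt matrix. Define $\Lip_0$ and $\Lip_1$ like $\Lip$, with $a_0$ and $a_1$ in place of $a$.

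Fix $o\in X$ and consider the convex sets
$$\mathcal W=\Big\{w:X\to[0,1]\ \Big|\ \sum_xw(x)\le1\Big\},\qquad\mathcal C=\{\chi\in C_c(X)\mid0\le\chi\le1,\ \chi(o)=1\}.$$
The first is compact for pointwise convergence. The finite sum
$$F(w,\chi)=\sum_{x,y}a_0(x,y)|\chi(x)-\chi(y)|\sqrt{w(x)w(y)}$$
is continuous and concave in $w$, and it is convex in $\chi$. A symmetric matrix with finitely many nonzero entries, all positive, attains its norm on a nonnegative vector. Hence $\max_wF(w,\chi)=\Lip_0(\chi)$. By the minimax theorem (Theorem~\ref{thm:minimax}) there is $w\in\mathcal W$ with
$$\inf_{\chi\in\mathcal C}F(w,\chi)=\inf_{\chi\in\mathcal C}\Lip_0(\chi)=:\kappa.$$
Suppose $\kappa>0$ and put $u=(2w/\kappa)^{1/2}$. Testing with $\chi=1_K$ gives
$$\sum_{x\in K,\,y\notin K}a_0(x,y)u(x)u(y)\ge1\qquad\text{for every finite }K\ni o.$$
Theorem~\ref{thm:maxflow} then yields a locally finite escape flow, contrary to (iv). So $\kappa=0$ for every $o$.

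Let $K$ be finite. For each $o\in K$ choose a function in the corresponding set $\mathcal C$ with small $\Lip_0$, and let $\chi$ be the maximum of these functions. Then $\chi=1$ on $K$. Moreover, $\Lip_0(\chi)$ is at most the sum of their values of $\Lip_0$, so it can be made arbitrarily small. Also $\Lip_1(\chi)^2\le\sum_{(x,y)\notin K\times K}a_1(x,y)^2$, which is small when $K$ is large. Hence there are finite sets $K_n\nearrow X$ and $\chi_n\in C_c(X)$, $n\ge1$, with $1_{K_n}\le\chi_n\le1$ and $\Lip(\chi_n)\le2^{-n-1}$.

The sum $f=\sum_n(1-\chi_n)$ has finitely many nonzero terms at each vertex, and $f\ge n$ outside the supports of $\chi_1,\dots,\chi_n$. So $\rho(x,y)=|f(x)-f(y)|$ has finite balls. The matrix $k(x,y)=a(x,y)\rho(x,y)$ has norm at most $1/2$. For a strictly positive $h_0\in\ell^2(X)$, the function $\tilde h=\sum_{m\ge0}k^mh_0$ satisfies $k\tilde h\le\tilde h$. Then $h=\tilde h/\sqrt\mu$ has the required property.
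\end{proof}

\begin{remark}
\begin{enumerate}
\item Intrinsic metrics are defined by $\sum_yb(x,y)\rho(x,y)^2\le\mu(x)$. Our condition contains the first power of $\rho$ and the weight $h$. The weight cannot be omitted, see the remark after Proposition~\ref{prop:tree}.
\item The equivalence of (i) and (iii) is modelled on T.~Lyons' flow criterion for transience \cite{Lyo}. There the flow has finite energy. Here it has to fit under a square summable amplitude.
\end{enumerate}
\end{remark}

\section{Existence and uniqueness of self-adjoint restrictions}\label{sec:main}

We can now answer both questions of the introduction.

\begin{theorem}[Existence and uniqueness for all fields]\label{thm:main}
These five conditions are equivalent.
\begin{enumerate}[(i)]
\item $(X,b,\mu)$ is Carleman complete.
\item On every bundle, every operator $\cM_{\mu,\Phi,W}$ has exactly one self-adjoint restriction.
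\item Every scalar operator $\cM_{\mu,\theta,V}$ has exactly one self-adjoint restriction.
\item On the bundle with fibre $\IC^2$, every $\cM_{\mu,\Phi,W}$ has at most one self-adjoint restriction.
\item On the bundle with fibre $\IC^4$, every $\cM_{\mu,\Phi,W}$ has at least one self-adjoint restriction.
\end{enumerate}
\end{theorem}

Condition (ii) contains (iii), (iv) and (v). The next two subsections prove the other implications.

\subsection{Uniqueness}

\begin{proof}[Proof of the equivalence of (i)--(iv)]
(i) $\Rightarrow$ (ii): Let $T$ be as in \eqref{eq:matrix} and let $g\in\ell^2$ solve $Tg=\pm ig$. Then $\Div j_g=\pm|g|^2$ and $|j_g(x,y)|\le a(x,y)|g(x)||g(y)|$. With $\chi_n$ from Theorem~\ref{thm:duality}, inequality \eqref{eq:key} gives
$$\sum_x\chi_n(x)|g(x)|^2\le\tfrac12\Lip(\chi_n)\|g\|^2\to0.$$
Hence $g=0$.

(iii) $\Rightarrow$ (i): If (i) fails, there is an escape flow $j$ from some $o$ with amplitude $u>0$. For neighbors $x,y$ put
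$$\theta(x,y)=-\arcsin\frac{j(x,y)}{a(x,y)u(x)u(y)},$$
and put $\theta(x,y)=0$ otherwise. This is antisymmetric. For the matrix \eqref{eq:matrix} with $\Phi=e^{i\theta}$, the current of $u$ is $j$. Lemma~\ref{lem:potential} provides a real $V$ such that $\cM_{\mu,\theta,V}$ has $n_+>0$.

(iv) $\Rightarrow$ (iii): Complex conjugation intertwines $\cM_{\mu,\theta,V}$ and $\cM_{\mu,-\theta,V}$. If the first has deficiency indices $n_+,n_-$, then both indices of their direct sum equal $n_++n_-$. Unless this number is zero, the direct sum has infinitely many self-adjoint restrictions.
\end{proof}

\subsection{Existence}

To destroy existence we build an operator that lets waves escape to infinity but admits none from there. We place one-way valves on a sequence of cuts, which the flow has to cross almost entirely outwards. For an antisymmetric $j$ and a finite set $K$, the \emph{backflow} into $K$ is
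$$r(K):=\sum_{x\in K,\,y\notin K}j(x,y)_-.$$

\begin{lemma}[Cuts with small backflow]\label{lem:backflow}
If $(X,b,\mu)$ is not Carleman complete, there is a locally finite escape flow with the following property. For every $\varepsilon>0$, every finite set is contained in a finite set $K$ with $r(K)<\varepsilon$.
\end{lemma}

\begin{proof}
Let $j_0$ be a locally finite escape flow from $o$. Choose $\omega:X\times X\to(0,\infty)$ with $\sum\omega|j_0|<\infty$. The antisymmetric functions $j$ with $|j|\le|j_0|$ and $\Div j=\delta_o$ form a compact set for pointwise convergence. Let $j$ minimize the continuous function $\sum\omega|j|$ on this set.

Since $r(K\cup K')\le r(K)+r(K')$, it suffices to enclose a single vertex $x$. If $j(x,\cdot)=0$, take $K=\{x\}$. Otherwise $\Div j(x)\ge0$ implies $j(x,y)>0$ for some $y$. Let $0<\delta\le\min\{\varepsilon,j(x,y)\}$, and let $c$ be $|j|$ lowered by $\delta$ on the edge $\{x,y\}$. By minimality, no unit flow from $o$ fits under $c$. Theorem~\ref{thm:maxflow} gives a finite $K\ni o$ such that the sum of $c$ over the edges leaving $K$ is less than $1$.

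The net flow out of $K$ is $1$, so the sum of $|j|$ over the same edges is $1+2r(K)$. Therefore the edge $\{x,y\}$ is one of them, and $2r(K)<\delta$. If we had $y\in K$ and $x\notin K$, then $r(K)\ge j(x,y)\ge\delta$. Hence $x\in K$.
\end{proof}

\begin{proposition}[One-way valves]\label{prop:valve}
If $(X,b,\mu)$ is not Carleman complete, there is a Hermitian matrix $T'$ on the bundle with fibre $\IC^2$ such that $\|t'(x,y)\|\le a(x,y)$ for $x\ne y$ and
$$n_-(T')=0<n_+(T').$$
\end{proposition}

\begin{proof}
Let $j$ be the flow from Lemma~\ref{lem:backflow}, with source $o$. Choose finite sets $\emptyset=K_0\subseteq K_1\subseteq\dots$ that exhaust $X$, such that $r(K_n)\le2^{-n}$ and $j(x,y)=0$ for $x\in K_n$, $y\notin K_{n+1}$. Call $X_n=K_n\setminus K_{n-1}$ the $n$-th level. Then $j$ only joins equal or consecutive levels. Put
$$J(x)=\sum_{y\in X_{n+1}}j(x,y),\qquad x\in X_n.$$
We have $\sum_xJ(x)_-\le\sum_nr(K_n)<\infty$. By enlarging an amplitude we therefore find a strictly positive $u\in\ell^2(X)$ with
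$$2|j(x,y)|\le a(x,y)u(x)u(y)\qquad\text{and}\qquad\lambda:=J/u^2\ge-1.$$

All matrices below have finitely many nonzero entries in each row and column, so their products are defined on arbitrary functions. The scalar matrix
$$B(x,y)=\frac{i\,j(x,y)}{u(x)u(y)}$$
is Hermitian, and $Bu=i\delta_o/u(o)$. Write $B=B_0+P+P^*$, where $B_0$ contains the entries inside the levels and $P$ contains those with $x\in X_n$, $y\in X_{n+1}$. Then $Pu=i\lambda u$. Let $\Lambda$ be multiplication by $\max\{\lambda,1\}$ and define
$$C=\Lambda^{-1/2}P-i\Lambda^{1/2},\qquad T'=\begin{pmatrix}B&C^*\\C&0\end{pmatrix}.$$
For $x\ne y$ the block $t'(x,y)$ has at most two nonzero entries, each of modulus at most $|B(x,y)|\le a(x,y)/2$. Hence $\|t'(x,y)\|\le a(x,y)$.

\emph{Proof of $n_+(T')>0$.} We have $Cu=i\Lambda^{-1/2}(\lambda-\Lambda)u$, and $-2\le\lambda-\Lambda\le0$. So $|Cu|\le2u$ and $(u,0)\in D(T')$. Since $\beta_{T'}(u,0)=\im\as{u,Bu}=1$, the claim follows from \eqref{eq:sign}.

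\emph{Proof of $n_-(T')=0$.} Let $T'(g_1,g_2)=-i(g_1,g_2)$. The second row gives $g_2=iCg_1$, and the first row becomes $(B+iC^*C+i)g_1=0$. From
$$C^*C=P^*\Lambda^{-1}P+\Lambda+iP-iP^*$$
we obtain
$$B+iC^*C+i=\Big[B_0+i\big(P^*\Lambda^{-1}P+\Lambda+1\big)\Big]+2P^*.$$
The term $P$ has cancelled. The matrix in square brackets is block diagonal with respect to the levels. Its blocks are finite matrices with positive definite imaginary part, so they are invertible. The values of $P^*g_1$ on $X_n$ depend only on the values of $g_1$ on $X_{n-1}$, and they vanish for $n=1$. By induction $g_1=0$ on every level, and then $g_2=0$.
\end{proof}

\begin{proof}[Proof of (v) $\Rightarrow$ (i) in Theorem~\ref{thm:main}]
Suppose that (i) fails and take $T'$ from Proposition~\ref{prop:valve}. Orient each edge in one way. For an oriented edge $(x,y)$, the operator $S=-t'(x,y)/a(x,y)$ is a contraction on $\IC^2$. Let
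$$\Phi_{x,y}=\begin{pmatrix}S&(1-SS^*)^{1/2}\\(1-S^*S)^{1/2}&-S^*\end{pmatrix},\qquad\Phi_{y,x}=\Phi_{x,y}^*,$$
be its standard unitary dilation on $\IC^4$. On all other pairs let $\Phi$ be the identity. Let $T$ have the off-diagonal entries \eqref{eq:matrix} and the diagonal entries $t'(x,x)\oplus0$. Its compression to the first two coordinates is $T'$. By Lemma~\ref{lem:compression}, a change of the diagonal produces an operator $\cM_{\mu,\Phi,W}$ with $n_-=0<n_+$. It has no self-adjoint restriction.
\end{proof}

\begin{remark}[Earlier work]
\begin{enumerate}
\item The implication (i) $\Rightarrow$ (ii) is Carleman's argument. Versions for block matrices appear in \cite[Chapter~VII]{Ber} and \cite{Jor}, and a version for the distance spheres of a graph is \cite[Proposition~1.1]{GS}. Abstract forms, which go back to \cite{Che}, are in \cite{MR,vdD}.
\item For Jacobi matrices, Berezanskii proved a converse under regularity assumptions on the entries \cite[Chapter~VII]{Ber}. Block Jacobi matrices with unequal deficiency indices were constructed in \cite{Dyu}. We know of no earlier converse on general graphs.
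\item The idea of cancelling one direction of a coupling by a damped auxiliary state comes from the physics of cascaded systems and nonreciprocal devices \cite{Gar,Carm,MC}. In Proposition~\ref{prop:valve} the damping is supplied by the spectral parameter $-i$.
\end{enumerate}
\end{remark}

\section{Uniqueness for a prescribed magnetic field}\label{sec:field}

In Section~\ref{sec:main} we could choose the phase of every edge. In this section the field is fixed, for instance $\theta=0$, and only the potential may vary.

\subsection{Graphs of bounded degree}

\begin{theorem}[Carleman's criterion and its converse]\label{thm:degree}
Suppose that every vertex has at most $\Delta$ neighbors, and fix a magnetic field $\theta$. These conditions are equivalent.
\begin{enumerate}[(i)]
\item $(X,b,\mu)$ is Carleman complete.
\item Every ray $(x_k)$ satisfies $\sum_k1/a(x_k,x_{k+1})=\infty$.
\item $\cM_{\mu,\theta,V}$ is essentially self-adjoint for every $V:X\to\R$.
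\end{enumerate}
\end{theorem}

The theorem covers all Hermitian band matrices and arbitrary weights on the lattice $\mathbb Z^d$. A large potential can remove the vertices outside a ray, but it cannot remove the ray's chords. Here a \emph{chord} of $(x_k)$ is a pair $(m,n)$ with $n\ge m+2$ such that $x_m$ and $x_n$ are neighbors. It \emph{spans} $k$ if $m\le k<n$. Each $k$ is spanned by finitely many chords. The main step is to find a ray and an amplitude for which the chords are harmless.

\begin{lemma}[A ray that dominates its chords]\label{lem:ray}
Suppose that the degree is at most $\Delta$ and that (ii) fails. Then there are a ray $(x_k)$ and a strictly positive sequence $(u_k)\in\ell^2$ such that the numbers $c_{mn}=a(x_m,x_n)u_mu_n$ satisfy
\begin{equation}\label{eq:dominate}
c_{k,k+1}\ge1+\sum_{(m,n)\text{ spans }k}c_{mn}\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
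\emph{Step 1: the ray.} For a ray $\gamma=(x_k)$ and a vertex $x$ on it, let $d_\gamma(x)$ be the number of neighbors of $x$ that lie on $\gamma$. For neighbors $x,y$ on $\gamma$ put
$$\ell_\gamma(x,y)=\frac{(2\Delta)^{(d_\gamma(x)+d_\gamma(y))/2}}{a(x,y)},\qquad\text{and let}\qquad L(\gamma)=\sum_{k\ge0}\ell_\gamma(x_k,x_{k+1}).$$
Since $d_\gamma\le\Delta$, some ray has $L<\infty$. The rays with the same first vertex form a compact set for termwise convergence. If $\gamma_i\to\gamma$, every vertex of $\gamma$ eventually lies on $\gamma_i$. Thus $d_\gamma(x)\le\liminf_id_{\gamma_i}(x)$ for $x$ on $\gamma$, and $L$ is lower semicontinuous by Fatou's lemma.

Let $\gamma=(x_k)$ be a minimizer. Write $L=L(\gamma)$, $\ell_{mn}=\ell_\gamma(x_m,x_n)$ and $\ell_k=\ell_{k,k+1}$. For a chord $(m,n)$, let $\gamma'$ arise from $\gamma$ by deleting $x_{m+1},\dots,x_{n-1}$. Then $d_{\gamma'}\le d_\gamma$ on $\gamma'$, and each of $x_m$ and $x_n$ has lost a neighbor. Hence $\ell_{\gamma'}(x_m,x_n)\le\ell_{mn}/(2\Delta)$. The inequality $L(\gamma)\le L(\gamma')$ now gives
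\begin{equation}\label{eq:long}
\sum_{k=m}^{n-1}\ell_k\le\frac{\ell_{mn}}{2\Delta}.
\end{equation}

\emph{Step 2: the amplitude.} For a nonnegative sequence $w$ define
$$S_k(w)=1+\sum_{(m,n)\text{ spans }k}\frac{\sqrt{w_mw_n}}{\ell_{mn}},\qquad\Psi(w)_k=\ell_{k-1}S_{k-1}(w)+\ell_kS_k(w),$$
where the first summand of $\Psi(w)_0$ is omitted. The map $\Psi$ is order preserving. Each index belongs to at most $\Delta$ chords, so \eqref{eq:long} yields
$$\|\Psi(w)\|_1=2\sum_k\ell_kS_k(w)\le2L+\frac1\Delta\sum_{\text{chords }(m,n)}\frac{w_m+w_n}2\le2L+\frac12\|w\|_1.$$
Therefore the iterates $\Psi^i(0)$ increase to a fixed point $w$ with $\|w\|_1\le4L$. Both $w_k$ and $w_{k+1}$ are at least $\ell_kS_k(w)>0$, so $\sqrt{w_kw_{k+1}}/\ell_k\ge S_k(w)$.

Put $u_k=\sqrt{w_k}\,(2\Delta)^{-d_\gamma(x_k)/2}$. Then $(u_k)\in\ell^2$ and $c_{mn}=\sqrt{w_mw_n}/\ell_{mn}$ whenever $x_m$ and $x_n$ are neighbors. This proves \eqref{eq:dominate}.
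\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
(i) $\Rightarrow$ (iii): This is part of Theorem~\ref{thm:main}.

(ii) $\Rightarrow$ (i): Let $d$ be the path distance for the edge lengths $1/a$, and fix $o\in X$. By (ii) and König's lemma, only finitely many self-avoiding paths from $o$ have length at most $R$. Hence $\chi=(R-d(o,\cdot))_+$ lies in $C_c(X)$. The matrix $a(x,y)|\chi(x)-\chi(y)|$ has entries at most $1$, with at most $\Delta$ nonzero ones in each row. So $\Lip(\chi)\le\Delta$. By \eqref{eq:key}, an escape flow from $o$ would give $R\le\Delta\|u\|^2/2$ for all $R$, which is impossible.

(iii) $\Rightarrow$ (ii): Suppose that (ii) fails, and take $(x_k)$ and $(u_k)$ from Lemma~\ref{lem:ray}. Let $T$ be the matrix of $\cM_{\mu,\theta,0}$ and $T'$ its restriction to the vertices of the ray. For $m<n$ write $t(x_m,x_n)=a(x_m,x_n)e^{i\omega_{mn}}$. Given $\alpha\in[-\pi/2,\pi/2]^{\N_0}$, set
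$$\phi_0=0,\qquad\phi_{k+1}=\phi_k+\alpha_k-\omega_{k,k+1},\qquad g_\alpha(x_k)=u_ke^{i\phi_k}.$$
The current of $g_\alpha$ with respect to $T'$ satisfies $j_{g_\alpha}(x_k,x_{k+1})=c_{k,k+1}\sin\alpha_k$ and $|j_{g_\alpha}(x_m,x_n)|\le c_{mn}$. By \eqref{eq:dominate}, the formula
$$\Gamma(\alpha)_k=\arcsin\bigg(\frac1{c_{k,k+1}}\Big(1-\sum_{(m,n)\text{ spans }k}j_{g_\alpha}(x_m,x_n)\Big)\bigg)$$
defines a map of $[-\pi/2,\pi/2]^{\N_0}$ into itself. Each coordinate depends continuously on finitely many coordinates of $\alpha$. So $\Gamma$ has a fixed point $\alpha$ by Theorem~\ref{thm:schauder}.

For this $\alpha$, the total current from $\{x_0,\dots,x_k\}$ to the rest of the ray equals $1$ for every $k$. This means $\Div j_{g_\alpha}=\delta_{x_0}$. Lemma~\ref{lem:potential} gives a real potential $V'$ on the ray with $n_+(T'+V')>0$. Extend $V'$ by zero and apply Lemma~\ref{lem:compression} to $T+V'$, with $p$ the indicator function of the ray. We obtain a real potential $V$ on $X$ for which $\cM_{\mu,\theta,V}$ has $n_+>0$.
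\end{proof}

\begin{remark}
The iteration in Step~2 is of the kind introduced by Rubio de Francia for weighted inequalities. The equations solved by $\alpha$ are those of a stationary Kuramoto network, for which fixed point methods are standard. The penalty $(2\Delta)^{d_\gamma}$ in Step~1 is what makes these two tools applicable without any assumption on the weights.
\end{remark}

\subsection{Trees}

Let $(X,b)$ be a locally finite tree with root $o$. We write $y\succ x$ if $y$ is a child of $x$, and $|x|$ for the generation of $x$. Define $\tau_n:X\to[0,\infty]$ by $\tau_0=0$ and
$$\tau_{n+1}(x)=\inf\Big\{t\ge0\ \Big|\ \sum_{y\succ x}a(x,y)^2\big(t-\tau_n(y)\big)_+^2\ge1\Big\},$$
with $\inf\emptyset=\infty$. These functions increase to a limit $\tau$. Passing to the limit gives
\begin{equation}\label{eq:eikonal}
\sum_{y\succ x}a(x,y)^2\big(\tau(x)-\tau(y)\big)_+^2=1\qquad\text{whenever }\tau(x)<\infty.
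\end{equation}
Moreover, $\tau(x)=\infty$ if and only if $\tau(y)=\infty$ for all $y\succ x$. Equation \eqref{eq:eikonal} is a version of the upwind discretization of the eikonal equation in \cite{RT}.

\begin{proposition}[Criterion for trees]\label{prop:tree}
The operator $\cH_{\mu,V}$ is essentially self-adjoint for every $V:X\to\R$ if and only if $\tau(o)=\infty$.
\end{proposition}

\begin{proof}
On a tree every $\cM_{\mu,\theta,V}$ is unitarily equivalent to $\cH_{\mu,V}$ by a gauge transformation. In view of Theorems~\ref{thm:duality} and~\ref{thm:main}, we have to show that an escape flow exists if and only if $\tau(o)<\infty$.

Let $\tau(o)<\infty$. If $\tau(x)<\infty$ and $y\succ x$, put $e_y=(\tau(x)-\tau(y))_+$ and $s_x=\sum_{y\succ x}a(x,y)^2e_y$. By \eqref{eq:eikonal} we have $s_x>0$. Define $m(o)=1$ and
$$m(y)=m(x)\,a(x,y)^2e_y/s_x\qquad\text{for }y\succ x\text{ and }m(x)>0.$$
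Let $m$ vanish on the descendants of its zeros. Then $m(x)>0$ implies $\tau(x)<\infty$, and $j(x,y)=m(y)$ for $y\succ x$ defines a flow with $\Div j=\delta_o$. In the following sums we omit vertices where $m=0$. By \eqref{eq:eikonal},
$$\frac{m(x)}{s_x}=\sum_{y\succ x}m(y)e_y=m(x)\tau(x)-\sum_{y\succ x}m(y)\tau(y).$$
Summing over the generations gives $\sum_xm(x)/s_x=\sum_{y\ne o}m(y)e_y\le\tau(o)$. Put $e_o=0$, and let $u(x)^2=m(x)(1/s_x+e_x)$ where $m(x)>0$ and $u(x)=0$ elsewhere. Then $u\in\ell^2(X)$ and $a(x,y)^2u(x)^2u(y)^2\ge m(y)^2$ for $y\succ x$. So $j$ is an escape flow.

Conversely, let $j$ be an escape flow with amplitude $u$. After changing $j$ and $u$ along a finite path, we may assume that its source is $o$. Fix $n$ and $R>0$. For $|x|\le n$ let $\chi(x)$ be the minimum of $R$ and the numbers $\tau_{n-|z|}(z)$, where $z$ runs through the path from $o$ to $x$. Put $\chi(x)=0$ for $|x|>n$.

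For $|x|<n$ and $y\succ x$ we have $\chi(x)-\chi(y)=(\chi(x)-\tau_{n-|y|}(y))_+$ and $\chi(x)\le\tau_{n-|x|}(x)$. Hence $\sum_{y\succ x}a(x,y)^2(\chi(x)-\chi(y))^2\le1$, and this also holds for $|x|\ge n$. The matrix defining $\Lip(\chi)$ is thus the sum of a matrix with orthogonal rows of length at most $1$ and its transpose. So $\Lip(\chi)\le2$, and \eqref{eq:key} gives $\min\{R,\tau_n(o)\}\le\|u\|^2$. Therefore $\tau(o)\le\|u\|^2$.
\end{proof}

\begin{remark}
Let $\mu=1$ and $b\in\{0,1\}$, and let each vertex of generation $n$ have $d_n\ge1$ children. Then $\tau(o)=\sum_nd_n^{-1/2}$, in agreement with \cite[Proposition~1.2]{GS}. Requiring $h=1$ in the definition of completeness would force $\sum_n1/d_n=\infty$.
\end{remark}

Golénia and Schumacher \cite[Proposition~1.3]{GS} proved that on a Galton--Watson tree with finite mean, almost surely all Schrödinger operators are essentially self-adjoint. We locate the actual threshold.

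\begin{theorem}[Integral test for Galton--Watson trees]\label{thm:GW}
Consider a Galton--Watson tree with $\mu=1$, $b\in\{0,1\}$ and finite offspring variable $Z$. Let $G(t)=\PP(Z>t)$, and assume that $G(2t)\ge cG(t)>0$ for some $c>0$ and all $t>0$. Put
$$I=\int_1^\infty\frac{dt}{t^{3/2}\sqrt{G(t)}}.$$
\begin{enumerate}[(a)]
\item If $I=\infty$, then almost surely $\cH_{\mu,V}$ is essentially self-adjoint for every $V$.
\item If $I<\infty$, then almost surely on survival there is a $V$ for which it is not.
\end{enumerate}
In particular, if $G(t)\asymp t^{-1}(\log t)^\gamma$ as $t\to\infty$, then (a) applies exactly for $\gamma\le2$.
\end{theorem}

\begin{proof}
We write $\tau_n$ and $\tau$ for the values at the root. The values at its children are independent copies of them and are independent of $Z$.

(a): Suppose that $\PP(\tau<\infty)>0$, and let $t_0$ be the essential infimum of $\tau$. The function $\psi(t)=\EE(t-\tau)_+^2$ is positive for $t>t_0$ and has a Lipschitz derivative. It satisfies $\psi(t_0)=\psi'(t_0)=0$ and $\psi''(t)=2\PP(\tau<t)$ almost everywhere.

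Choose $p\ge1$ with $2^pc>1$, and let $t_0<t<t_0+p^{-1/2}$. The variables $Y_y=p(t-\tau(y))_+^2$, $y\succ o$, take values in $[0,1]$ and have mean $p\psi(t)$. If $\tau<t$, then $\sum_yY_y\ge p$ by \eqref{eq:eikonal}. Chernoff's bound, applied conditionally on $Z$, gives
$$\PP(\tau<t)\le\EE\min\big\{1,(eZ\psi(t))^p\big\}\le e^p\sum_{k\ge0}2^{-kp}\,G\Big(\frac{2^{-k-1}}{\psi(t)}\Big)\le C\,G\Big(\frac1{\psi(t)}\Big).$$
So $\psi''\le2CG(1/\psi)$ on this interval. Multiplying by $\psi'\ge0$ and integrating, we get
$$\psi'(t)^2\le4C\int_0^{\psi(t)}G(1/s)\,ds\le4C\,\psi(t)\,G(1/\psi(t)).$$
It follows that $\int_0^{\psi(t)}(sG(1/s))^{-1/2}ds\le2\sqrt C\,(t-t_0)$. Substituting $1/s$ for $s$ shows $I<\infty$. Thus $I=\infty$ implies $\tau=\infty$ almost surely, and Proposition~\ref{prop:tree} applies.

(b): Put $\lambda_k=2^kG(2^k)$. Since $G$ is decreasing, $I<\infty$ implies $\sum_k\lambda_k^{-1/2}<\infty$. Let $t_k=3\sum_{i>k}\lambda_i^{-1/2}$, and choose $k_0$ with $\lambda_k\ge32$ for $k\ge k_0$. We claim that
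$$\PP(\tau_n\le t_k)\ge G(2^k)/2\qquad\text{for all }n\ge0\text{ and }k\ge k_0.$$
This is clear for $n=0$. Assume it for $n$, and condition on $Z>2^k$. Among the first $2^k$ children, the number of those with $\tau_n(y)\le t_{k+1}$ is binomial with mean at least $\lambda_{k+1}/4$. By Chebyshev's inequality it is at least $\lambda_{k+1}/8$ with probability at least $1-16/\lambda_{k+1}\ge1/2$. In that case $\sum_y(t_k-\tau_n(y))_+^2\ge9/8$, so $\tau_{n+1}\le t_k$. This proves the claim.

Consequently $\PP(\tau=\infty)<1$. Since $\tau=\infty$ holds exactly when it holds at all children, this probability is a fixed point of the generating function of $Z$. It therefore equals the extinction probability. Finite trees have $\tau=\infty$, so $\tau<\infty$ almost surely on survival.
\end{proof}

\subsection{Vanishing magnetic field and Connes' distance}

We return to general graphs. Let $A$ be the matrix $(a(x,y))$. For $\chi\in C_c(X)$, the commutator $[A,\chi]$ has the entries $a(x,y)(\chi(y)-\chi(x))$. By (FC) it is a bounded operator of finite rank on $\ell^2(X)$. Following Connes \cite{Con} (see \cite{Dav} for graphs), we define the distance from $o$ to infinity by
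$$\operatorname{dist}(o,\infty):=\sup\{\chi(o)\mid\chi\in C_c(X),\ \|[A,\chi]\|\le1\}.$$
In contrast to $\Lip(\chi)$, the norm $\|[A,\chi]\|$ can profit from cancellations.

\begin{theorem}[Uniqueness without magnetic field]\label{thm:connes}
These two conditions are equivalent.
\begin{enumerate}[(i)]
\item $\operatorname{dist}(o,\infty)=\infty$ for every $o\in X$.
\item For every Hilbert space $\mathfrak h\neq\{0\}$ and every endomorphism $W$ of the bundle with constant fibre $\mathfrak h$, the operator $\cM_{\mu,\mathrm{Id},W}$ is essentially self-adjoint.
\end{enumerate}
\end{theorem}

\begin{proof}
For the trivial connection we have $j_g(x,y)=-a(x,y)\im\as{g(x),g(y)}$. So \eqref{eq:parts} reads
\begin{equation}\label{eq:commutator}
\sum_x\chi(x)\Div j_g(x)=\tfrac12\im\as{g,([A,\chi]\otimes1)g},\qquad\chi\in C_c(X).
\end{equation}

(i) $\Rightarrow$ (ii): Let $g\in\ell^2$ solve $Tg=\pm ig$, and let $o\in X$ and $\varepsilon>0$. Choose $\chi\in C_c(X)$ with $\chi(o)=1$ and $\|[A,\chi]\|<\varepsilon$. Comparing entries shows that
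$$[A,e^{i\pi\chi}]=i\int_0^\pi e^{is\chi}[A,\chi]e^{i(\pi-s)\chi}\,ds.$$
Hence the nonnegative function $\eta=1-\cos(\pi\chi)\in C_c(X)$ satisfies $\|[A,\eta]\|\le\pi\varepsilon$ and $\eta(o)=2$. Since $\Div j_g=\pm|g|^2$, formula \eqref{eq:commutator} gives $2|g(o)|^2\le\frac\pi2\varepsilon\|g\|^2$. So $g=0$.

(ii) $\Rightarrow$ (i): Suppose that $\operatorname{dist}(o,\infty)<\infty$. Then $[A,\chi]\mapsto\chi(o)$ is a well-defined bounded functional on a subspace of the compact operators on the real Hilbert space $\ell^2(X;\R)$. Extend it by the Hahn--Banach theorem. The dual of the compact operators is the trace class. So there are real $p_k,q_k\in\ell^2(X)$, $k\ge1$, with $\sum_k(\|p_k\|^2+\|q_k\|^2)<\infty$ and
$$\chi(o)=\sum_{k\ge1}\as{p_k,[A,\chi]q_k},\qquad\chi\in C_c(X).$$
Let $p_0\in\ell^2(X)$ be strictly positive and let $q_0=0$. Then $g=(p_k+iq_k)_{k\ge0}$ is a nowhere vanishing element of $\ell^2(X;\mathfrak h)$ with $\mathfrak h=\ell^2(\N_0)$. Because $[A,\chi]$ is real and antisymmetric, the right side of \eqref{eq:commutator} equals $\sum_k\as{p_k,[A,\chi]q_k}=\chi(o)$. Hence $\Div j_g=\delta_o$, and Lemma~\ref{lem:potential} shows that (ii) fails.
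\end{proof}

\begin{remark}
The implication (i) $\Rightarrow$ (ii) is of the type studied in \cite{MR,vdD}. The converse parallels a principle of robust control: convex stability tests become exact once the perturbations may be operator-valued, see \cite{Sha}.
\end{remark}

The next example shows that the two notions of completeness differ. It also shows that the degree bound in the implication (iii) $\Rightarrow$ (i) of Theorem~\ref{thm:degree} cannot be dropped.

\begin{example}\label{ex:hilbert}
Let $X$ consist of vertices $z_1,z_2,\dots$ and disjoint copies $I_k$ of $\{1,\dots,n_k\}$, where $n_k=2^{k^2}$. Let $\mu=1$. For distinct $x,y\in I_k$ and $n=n_k$ put
$$b(x,y)=\frac n{(x-y)^2},\qquad b(z_k,x)=\frac{\sqrt n}x,\qquad b(x,z_{k+1})=\frac{\sqrt n}{n+1-x}.$$
There are no other edges.

Define $f(z_k)=k$ and $f(x)=k+x/(n+1)$ for $x\in I_k$. On $I_k$ the entries of $[A,f]$ are $\frac n{n+1}\frac1{y-x}$. By Hilbert's inequality this matrix has norm at most $\pi$. The entries that join $I_k$ to $z_k$ and $z_{k+1}$ have modulus $\sqrt n/(n+1)$. So the edges in $I_k\cup\{z_k,z_{k+1}\}$ contribute a matrix of norm at most $\pi+2$. These vertex sets are pairwise disjoint for even $k$, and also for odd $k$. Hence $\chi_m=(m-f)_+$ satisfies $\|[A,\chi_m]\|\le2(\pi+2)$ for all $m\in\N$. Since $\chi_m\to\infty$ pointwise, condition (i) of Theorem~\ref{thm:connes} holds.

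Now let $H_k=\sum_{s=1}^n1/s$ and $\sigma(x)=\sum_{s=x}^ns^{-2}\le2/x$. On the $k$-th piece put
$$j(x,y)=\frac1{H_k(y-x)^2}\quad(x<y),\qquad j(z_k,x)=\frac{\sigma(x)}{H_k},\qquad j(x,z_{k+1})=\frac{\sigma(n+1-x)}{H_k}.$$
At each $x\in I_k$, inflow and outflow both equal $\sigma(1)/H_k$. Moreover, $\sum_x\sigma(x)=H_k$. Thus $\Div j=\delta_{z_1}$. An amplitude is given by $u=(n_kH_k)^{-1/2}$ on $I_k$ and $u(z_k)=2H_{k-1}^{-1/2}$, where $H_0=1$. It is square summable because $H_k\ge k^2\log2$. So $j$ is an escape flow.

On this locally finite graph every Schrödinger operator without magnetic field is therefore essentially self-adjoint, even with a matrix potential. Yet some scalar magnetic Schrödinger operator is not.
\end{example}

\section{Open problems}\label{sec:open}

\begin{problem}
If $\cH_{\mu,V}$ is essentially self-adjoint for every real $V$, is $\operatorname{dist}(o,\infty)=\infty$ for every $o$?
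\end{problem}

The answer is yes for graphs of bounded degree and for locally finite trees, by Theorem~\ref{thm:degree} and Proposition~\ref{prop:tree}. In general our proof of Theorem~\ref{thm:connes} needs an infinite dimensional fibre. In the control problem mentioned above, scalar and operator-valued perturbations behave differently \cite{Tre}, so the answer may be no.

\begin{problem}
Can $\IC^4$ be replaced by $\IC^2$ in Theorem~\ref{thm:main}~(v)?
\end{problem}

It cannot be replaced by $\IC$. On a tree every scalar operator is unitarily equivalent to a real one and hence has a self-adjoint restriction, whether or not the tree is complete.

\appendix
\section{Three standard tools}\label{app}

\begin{theorem}[Minimax theorem \cite{Fan}]\label{thm:minimax}
Let $\mathcal W$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $\mathcal C$ be a nonempty convex set. Let $F:\mathcal W\times\mathcal C\to[0,\infty)$ be continuous and concave in the first variable and convex in the second. Then $\max_w\inf_\chi F(w,\chi)=\inf_\chi\max_wF(w,\chi)$.
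\end{theorem}

\begin{theorem}[Max-flow min-cut theorem]\label{thm:maxflow}
Let $c:X\times X\to[0,\infty)$ be symmetric with finitely supported rows, and let $o\in X$. There is an antisymmetric $j$ with $|j|\le c$ and $\Div j=\delta_o$ if and only if $\sum_{x\in K,\,y\notin K}c(x,y)\ge1$ for every finite $K\ni o$.
\end{theorem}

This follows from the finite Ford--Fulkerson theorem by collapsing the complements of an exhaustion and passing to a pointwise convergent subsequence, see \cite[Section~3.1]{LP}.

\begin{theorem}[Schauder--Tychonoff]\label{thm:schauder}
Every continuous map of a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theorem}

\end{document}
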